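# Moduli of one-point extensions via a single vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dönmez and Reineke studied moduli of modules over the one-point extension of a path algebra by a rigid representation. We give a one-page proof of their theorem on smoothness, irreducibility and dimension: the variety of full modules is open in a vector bundle over an open subset of an affine space. One clause of their statement, smoothness at strictly semistable points, is false. We give a counterexample and prove normality instead. The same bundle yields their Gel'fand–MacPherson correspondence, non-emptiness criterion and Poincaré polynomial formula.

## 1. The theorem and its history

### Notation

Let $k$ be an algebraically closed field of any characteristic, $Q$ a finite quiver (oriented cycles allowed), and $A=kQ$. Modules are finite-dimensional, and $\operatorname{Hom}$, $\operatorname{Ext}$ mean $\operatorname{Hom}_A$, $\operatorname{Ext}^1_A$. Fix a module $T$ of dimension vector $t$ that is *rigid*: $\operatorname{Ext}(T,T)=0$.

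Let $\operatorname{Rep}_d$ be the affine space of representations of $Q$ of dimension vector $d$. Put $G_d=\prod_i GL_{d_i}$ and
$$\langle d,e\rangle=\sum_i d_ie_i-\sum_{a:i\to j}d_ie_j .$$

A module over the one-point extension $A[T]$ is a triple $(M,V,f)$, where $M$ is an $A$-module, $V$ is a vector space and $f\in\operatorname{Hom}(T\otimes V,M)$. It is *full* if $f$ is surjective. Modules of dimension vector $\alpha=(s,d)$ are parametrized by the affine variety
$$R_\alpha=\{(M,f): M\in \operatorname{Rep}_d,\ f\in\operatorname{Hom}(T^s,M)\},$$
on which $G_\alpha=GL_s\times G_d$ acts. The full modules form an open subset $F_\alpha$. We write $\chi$ for the form $\langle\,,\rangle_{A[T]}$ of [DR]:
$$\chi\big((s,d),(s',d')\big)=ss'-s\langle t,d'\rangle+\langle d,d'\rangle .$$

The slope of a nonzero module is $\mu=\dim V/(\dim V+\dim M)$. The module is *semistable* (resp. *stable*) if every nonzero proper submodule has slope $\le\mu$ (resp. $<\mu$). The corresponding loci are $R^{ss}_\alpha\supseteq R^{st}_\alpha$, and their quotients by $G_\alpha$ are $\mathcal M^{ss}_\alpha\supseteq\mathcal M^{st}_\alpha$. Finally, $\gamma_{T^s,d}$ is the rank vector of a general map from $T^s$ to a general representation of dimension vector $d$.

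**Main Theorem.** *Let $\alpha=(s,d)$ with $s>0$.*

*(a) $F_\alpha$ is non-empty if and only if $\gamma_{T^s,d}=d$. In that case it is open in a vector bundle of rank $s\langle t,d\rangle$ over an open subset of $\operatorname{Rep}_d$. In particular it is smooth, irreducible and rational, of dimension $\dim\operatorname{Rep}_d+s\langle t,d\rangle$.*

*(b) $R^{ss}_\alpha\subseteq F_\alpha$. If $R^{st}_\alpha\neq\emptyset$, then $\mathcal M^{ss}_\alpha$ and $\mathcal M^{st}_\alpha$ are irreducible of dimension $1-\chi(\alpha,\alpha)$, the space $\mathcal M^{st}_\alpha$ is smooth, and $\mathcal M^{ss}_\alpha$ is normal. In particular $\mathcal M^{ss}_\alpha$ is smooth when stability and semistability coincide.*

These are the theorems of [DR, §4.4 and §5.3]. Assuming $s>0$ loses nothing, since for $s=0$ their hypothesis $\gamma_{T^s,d}=d$ forces $\alpha=0$.

There is one necessary correction. The statement in [DR, §5.3] says that $\mathcal M^{ss}_\alpha$ is smooth whenever a stable module exists. Section 3 shows that this is false. All other assertions of the two theorems are proved here in their original generality.

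### Previous proofs

I know of two routes to (a), which is the substance of the theorem.

1. Dönmez and Reineke construct projective resolutions over $A[T]$, compute $\operatorname{Ext}^2_{A[T]}$, and deduce the dimensions of derivation spaces and tangent spaces. Comparison with a count of equations gives smoothness. Irreducibility then requires a formula of Schofield and Crawley-Boevey for general Hom spaces, an analysis of a differential, and a criterion involving equidimensionality [DR, §§3–4].

2. A shorter route can be assembled from the literature, since $F_\alpha$ is a principal bundle over a quiver Grassmannian of the rigid module $T^s$. Caldero and Reineke [CR] obtain smoothness and the dimension of such Grassmannians from a tangent space computation and the universal quiver Grassmannian. Irreducibility is a further theorem of Wolf [W, Thm. 4.12]; see also [CEFR].

### What is new

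The proof below obtains smoothness, irreducibility and the dimension together, by solving one system of linear equations. It uses no tangent spaces, no estimates of fibre dimensions, no orbit geometry and no homological algebra over $A[T]$. The theorems on quiver Grassmannians in route 2 become corollaries.

The ingredients are classical. The variety of pairs $(M,f)$ is studied by Crawley-Boevey [CB]. That Hom spaces of constant dimension form a vector bundle is standard (see [Bo]). That $\operatorname{Ext}(T,-)$ vanishes on quotients of $T^s$ is a basic fact of tilting theory.

The projection $(M,f)\mapsto M$ also appears in [DR]. There it is controlled only over a generic locus, and the work lies in showing that the preimage of this locus is dense. Our observation is that *all* of $F_\alpha$ lies over the locus where the projection is a vector bundle.

Section 2 is the complete proof. Sections 4 and 5 derive the further geometric results of [DR] from it. We do not treat the generators for semi-invariants in [DR, §6], on which these results do not depend.

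## 2. Proof of the Main Theorem

We use two standard facts.

**Ringel's sequence** [Ri]. For every $A$-module $M$ there is a natural exact sequence
$$0\to \operatorname{Hom}(T,M)\to\bigoplus_i\operatorname{Hom}_k(T_i,M_i)\xrightarrow{\ \delta_M\ }\bigoplus_{a:i\to j}\operatorname{Hom}_k(T_i,M_j)\to\operatorname{Ext}(T,M)\to0,$$
where $\delta_M(\varphi)=(M_a\varphi_i-\varphi_jT_a)_a$. In particular $\operatorname{Ext}(T,-)$ is right exact, so its vanishing passes to quotients and extensions.

**King's construction** [K]. For any quiver with relations, $R^{ss}$ is open and has a good quotient $\mathcal M^{ss}$, which is projective over the affine quotient $R/\!/G$. The subset $\mathcal M^{st}$ is open, and $R^{st}\to\mathcal M^{st}$ is a principal bundle under $PG=G/\mathbb G_m$. The last statement holds in every characteristic, because $PG$ acts properly on $R^{st}$ with trivial stabilizer schemes [MFK, Cor. 2.5, Prop. 0.9].

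**Step 1: the bundle.** Put
$$U_d=\{M\in\operatorname{Rep}_d:\operatorname{Ext}(T,M)=0\},\qquad E_\alpha=\{(M,f)\in R_\alpha: M\in U_d\}.$$
The set $U_d$ is the locus where the matrix $\delta_M$ is surjective, so it is open. The equations for $f=(f_1,\dots,f_s)$ are $\delta_Mf_1=\dots=\delta_Mf_s=0$. Locally on $U_d$ some maximal minor of $\delta_M$ is invertible, and Cramer's rule solves each of these systems in terms of $\langle t,d\rangle$ free coordinates. So $E_\alpha\to U_d$ is a vector bundle of rank $s\langle t,d\rangle$. If $E_\alpha$ is non-empty, it is therefore smooth, irreducible and rational, and
$$\dim E_\alpha=\dim\operatorname{Rep}_d+s\langle t,d\rangle=\dim G_\alpha-\chi(\alpha,\alpha).\tag{1}$$

**Step 2: $F_\alpha\subseteq E_\alpha$.** A surjection $T^s\to M$ induces a surjection
$$0=\operatorname{Ext}(T,T^s)\to\operatorname{Ext}(T,M).$$
So $F_\alpha$ is an open subset of $E_\alpha$. It is non-empty exactly when it contains the general pair $(M,f)$, that is, when $\gamma_{T^s,d}=d$. This proves (a).

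**Step 3: $R^{ss}_\alpha\subseteq F_\alpha$.** If $V\ne0$ and $f$ is not surjective, the submodule $(\operatorname{im}f,V,f)$ has larger slope than $(M,V,f)$.

**Step 4: the quotient.** Suppose $R_\alpha^{st}\neq\emptyset$. By Steps 2 and 3, $R^{st}_\alpha$ and $R^{ss}_\alpha$ are non-empty open subsets of $E_\alpha$, so they are smooth and irreducible. The good quotient $\mathcal M^{ss}_\alpha$ is therefore normal and irreducible. Its open subset $\mathcal M^{st}_\alpha$ is the base of a principal $PG_\alpha$-bundle with smooth total space. Hence it is smooth, and by (1) its dimension is
$$\dim E_\alpha-(\dim G_\alpha-1)=1-\chi(\alpha,\alpha).\qquad\blacksquare$$

## 3. The semistable moduli space can be singular

The example is the classical space of six points on a line, the Segre cubic. We exhibit a singular point directly.

Let $Q$ have six vertices and no arrows, let $T=(k,\dots,k)$, and let $\alpha=(2;1,\dots,1)$. Then $T$ is rigid and $\gamma_{T^2,d}=d$. A point of $R_\alpha$ is a tuple of linear forms $\ell_1,\dots,\ell_6$ in two variables $x,y$. Pairwise independent forms give a stable module, so the hypotheses of [DR, §5.3] hold.

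The function $\Delta=\prod_{i\le3<j}\det(\ell_i,\ell_j)$ has the same positive degree in each $\ell_i$. It is a semi-invariant whose weight is a positive multiple of the stability weight. Hence $\{\Delta\neq0\}/\!/G_\alpha$ is an affine open subset of $\mathcal M^{ss}_\alpha$. On $\{\Delta\ne0\}$ we can normalize
$$\ell_1=x,\qquad \ell_4=y,\qquad \ell_i=x+u_iy\quad(i=2,3),\qquad \ell_j=v_jx+y\quad(j=5,6).$$
Then $\Delta=\prod(1-u_iv_j)$. Modulo scalars, the remaining group is $\mathbb G_m$, acting by $(u,v)\mapsto(\lambda u,\lambda^{-1}v)$. The invariants are generated by the products $z_{ij}=u_iv_j$ and by $\Delta^{-1}$. So the chart is
$$\{z_{25}z_{36}=z_{26}z_{35},\ \text{all } z_{ij}\neq1\}\subset\mathbb A^4,$$
which is singular at the origin.

## 4. Quiver Grassmannians

Let $\operatorname{Gr}^d(T^s)$ be the projective scheme of submodules of $T^s$ whose quotient has dimension vector $d$.

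**Corollary 1.** *Let $s>0$ and suppose $\operatorname{Gr}^d(T^s)\neq\emptyset$.*

*(a) ([CR], [W]) $\operatorname{Gr}^d(T^s)$ is smooth and irreducible of dimension $\langle st-d,d\rangle$.*

*(b) ([DR, §7]) $\mathcal M^{ss}_\alpha$ is the categorical quotient by $GL_s$ of the open subset $R^{ss}_\alpha/G_d\subseteq\operatorname{Gr}^d(T^s)$.*

*(c) $\mathcal M^{ss}_\alpha$ is projective.*

In [DR, §7] it is also assumed that $\operatorname{End}T=k$, so that $GL_s=\operatorname{Aut}(T^s)$.

*Proof.* A point of $F_\alpha$ is a submodule $K=\ker f$ together with a basis of each $(T^s/K)_i$, and the same holds in families. So $F_\alpha\to \operatorname{Gr}^d(T^s)$ is the frame bundle of the tautological quotients, a Zariski-locally trivial $G_d$-bundle. The Main Theorem now gives (a).

The $GL_s$-invariant morphisms out of $R^{ss}_\alpha/G_d$ are the same as the $G_\alpha$-invariant morphisms out of $R^{ss}_\alpha$. This gives (b).

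An invariant function on $R_\alpha$ induces a function on the irreducible projective variety $\operatorname{Gr}^d(T^s)$, so it is constant on $F_\alpha$. The projective morphism $\mathcal M^{ss}_\alpha\to R_\alpha/\!/G_\alpha$ is therefore constant. This gives (c). ∎

## 5. Non-emptiness and Poincaré polynomials

As in [DR], we follow Reineke's version of the Harder–Narasimhan (HN) method [Re]. Step 1 replaces the computations of derivations and of $\operatorname{Ext}^2$.

Statements about classes $[X]$ assume $k=\mathbb C$. They take place in
$$\mathcal K=K_0(\mathrm{Var}_{\mathbb C})[\mathbb L^{-1},(1-\mathbb L^n)^{-1}:n\ge1],\qquad \mathbb L=[\mathbb A^1].$$
Classes are multiplicative in Zariski-locally trivial fibrations and are preserved by bijective morphisms [Br, §2].

### The strata

For the moment allow any slope $\theta(\alpha)/|\alpha|$, where $\theta$ is an integral linear form and $|\alpha|$ is the total dimension, and allow $s=0$. Every module has a unique HN filtration, whose factors are semistable of strictly decreasing slopes.

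Let $S_\alpha$ be the open set of semistable points of $E_\alpha$. A *type* of weight $\alpha$ is a sequence $\tau=(\alpha^1,\dots,\alpha^r)$ of nonzero vectors $\alpha^l=(s^l,d^l)$ with sum $\alpha$, strictly decreasing slopes, and all $S_{\alpha^l}\ne\emptyset$. Let $H_\tau\subseteq R_\alpha$ consist of the modules whose HN factors belong to $S_{\alpha^1},\dots,S_{\alpha^r}$. Since vanishing of $\operatorname{Ext}(T,-)$ passes to extensions, $H_\tau\subseteq E_\alpha$. Put
$$c(\tau)=-\sum_{n<l}\chi(\alpha^n,\alpha^l),\qquad w(\tau)=-\sum_{n<l}\chi(\alpha^l,\alpha^n).$$

**Proposition 2.** *$H_\tau$ is non-empty, irreducible and locally closed, of codimension $c(\tau)$ in $E_\alpha$. Moreover*
$$\frac{[H_\tau]}{[G_\alpha]}=\mathbb L^{w(\tau)}\prod_l\frac{[S_{\alpha^l}]}{[G_{\alpha^l}]}.$$

*Proof.* Fix a coordinate flag with factors of dimensions $\alpha^1,\dots,\alpha^r$, and let $P\subseteq G_\alpha$ be its stabilizer. Let $Y\subseteq R_\alpha$ be the closed set of modules preserving the flag. Let $Z\subseteq Y$ be the open set where the factors $(N^l,g^l)$ lie in $S_{\alpha^l}$.

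A point of $Z$ is built from its factors in two stages. First choose the off-diagonal blocks of the matrices $M_a$ freely. This gives a filtered module $0=M^0\subseteq\dots\subseteq M^r=M$ with factors $N^l$. Then lift each $g^l:T^{s^l}\to N^l$ to $M^l$. Since $\operatorname{Ext}(T,-)$ vanishes on all $N^l$ and $M^l$, Step 1 shows that
$$0\to\operatorname{Hom}(T,M^{l-1})\to\operatorname{Hom}(T,M^l)\to\operatorname{Hom}(T,N^l)\to0$$
is an exact sequence of vector bundles over the space of earlier choices. Such a sequence splits locally. So both stages are Zariski-locally trivial fibrations in affine spaces, of total relative dimension
$$m=\sum_{n<l}\Big(\sum_{a:i\to j}d^l_id^n_j+s^l\langle t,d^n\rangle\Big).$$
As a variety, $P\cong\mathbb A^u\times\prod_l G_{\alpha^l}$ with $u=\sum_{n<l}(s^ls^n+\sum_id_i^ld_i^n)$. Thus $m-u=w(\tau)$.

The action map $G_\alpha\times^PY\to R_\alpha$ is proper. A module in $H_\tau$ has only one filtration with factor dimensions $\tau$. Indeed, a submodule of dimension $\alpha^1$ has maximal slope, so it lies in, and hence equals, the first HN term; now induct. So the open set $G_\alpha\times^PZ$ is the full preimage of $H_\tau$ and maps bijectively onto it.

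It follows that $H_\tau$ is irreducible and is a difference of two closed sets. Since $G_\alpha\to G_\alpha/P$ is Zariski-locally trivial, $[H_\tau]/[G_\alpha]=[Z]/[P]$, which is the stated formula. Finally, by (1),
$$\dim H_\tau-\dim G_\alpha=w(\tau)-\sum_l\chi(\alpha^l,\alpha^l)=-\chi(\alpha,\alpha)-c(\tau).\qquad\blacksquare$$

The sets $H_\tau$ partition $E_\alpha$ in the following two cases.

**(I) The slope is $\mu$.** Consider a point of $E_\alpha$. Its HN factors with $s^l>0$ lie in $E_{\alpha^l}$ by Steps 2 and 3. A factor with $s^l=0$ must be the last one, so it is a quotient and also lies in $E_{\alpha^l}$.

Here $S_\alpha=R^{ss}_\alpha$ for $s>0$, and $S_{(0,d)}=U_d$. Moreover, $F_\alpha$ is the union of the $H_\tau$ with $s^r>0$. This is because extensions of full modules are full, and a full module has no nonzero quotient with $V=0$. So Proposition 2 gives the stratification theorem of [DR, §5.4].

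**(II) $T$ is replaced by $0$, $s=0$, and the slope is arbitrary.** This is the usual HN stratification of $\operatorname{Rep}_d$ [Re].

In both cases, if $E_\alpha\neq\emptyset$, irreducibility shows that exactly one type of weight $\alpha$ has $c(\tau)=0$. Call it the *generic type*. Then $S_\alpha\neq\emptyset$ if and only if the generic type is $(\alpha)$.

**Corollary 3** ([DR, §5.4]). *Let $s>0$ and use the slope $\mu$. Then $R_\alpha^{ss}\ne\emptyset$ if and only if $\gamma_{T^s,d}=d$ and there is no type of weight $\alpha$ with $r\ge2$, $s^r>0$ and $\chi(\alpha^n,\alpha^l)=0$ for all $n<l$.*

*Proof.* Both conditions imply $F_\alpha\ne\emptyset$, so assume this. Then the generic type has $s^r>0$. Proposition 2, applied to the two-term type $(\alpha^n,\alpha^l)$, gives $\chi(\alpha^n,\alpha^l)\le0$ for $n<l$. Hence $c(\tau)=0$ exactly when all these numbers vanish. ∎

### The motive

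It remains to compute $[U_d]$. The following is a special case of a result of Brüstle–Smith–Treffinger [BST] and Yurikusa [Y].

**Lemma 4.** *$\operatorname{Ext}(T,M)=0$ if and only if $\langle t,\underline{\dim}\,N\rangle\ge0$ for every quotient $N$ of $M$.*

*Proof.* Ringel's sequence gives $\langle t,\underline{\dim}\,N\rangle=\dim\operatorname{Hom}(T,N)-\dim\operatorname{Ext}(T,N)$, so necessity follows from right exactness. Conversely, let $M'$ be the sum of the images of all maps $T\to M$, and let $N=M/M'$. Then $\operatorname{Hom}(T,M')=\operatorname{Hom}(T,M)$, and $\operatorname{Ext}(T,M')=0$ by Step 2. Hence $\operatorname{Hom}(T,N)=0$ and $\operatorname{Ext}(T,N)\cong\operatorname{Ext}(T,M)$. So $\langle t,\underline{\dim}\,N\rangle=-\dim\operatorname{Ext}(T,M)$. ∎

Apply case (II) with the slope $\nu(e)=\langle t,e\rangle/|e|$. The last HN slope of a module is the least slope of a nonzero quotient. So for $d\neq0$, the set $U_d$ is the union of the strata with $\nu(d^r)\ge0$. The set $U_0$ is a point.

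Write $\rho_d=[\operatorname{Rep}_d^{\nu\text{-ss}}]/[G_d]$, and write $\sigma_\alpha=[S_\alpha]/[G_\alpha]$ in case (I). Summing Proposition 2 over strata gives
$$\frac{[\operatorname{Rep}_d]}{[G_d]}=\sum_\tau\mathbb L^{w(\tau)}\prod_l\rho_{d^l},\qquad \frac{[U_d]}{[G_d]}=\sum_{\tau:\ \nu(d^r)\ge0}\mathbb L^{w(\tau)}\prod_l\rho_{d^l},\tag{2}$$
$$\frac{\mathbb L^{s\langle t,d\rangle}[U_d]}{[G_\alpha]}=\sum_\tau\mathbb L^{w(\tau)}\prod_l\sigma_{\alpha^l},\qquad \frac{[F_\alpha]}{[G_\alpha]}=\sum_{\tau:\ s^r>0}\mathbb L^{w(\tau)}\prod_l\sigma_{\alpha^l}.\tag{3}$$
The sums may run over all decompositions of $d$ with strictly decreasing $\nu$ in (2), and of $\alpha$ with strictly decreasing $\mu$ in (3). Sequences that are not types contribute zero.

The last of these four identities is the recursion of [DR, §8], which takes $[F_\alpha]$ as input. The first three determine $\rho_d$, then $[U_d]$, then $\sigma_\alpha$, by induction on total dimension and from $Q$ and $t$ alone. In particular, each of these classes is the value at $q=\mathbb L$ of an element of
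$$\Lambda=\mathbb Z[q^{\pm1},(1-q^n)^{-1}:n\ge1].$$
For point counts over finite fields, recursions and polynomiality were obtained earlier by Fei [F].

**Corollary 5** ([DR, §8]). *Let $k=\mathbb C$, $s>0$ and $R^{ss}_\alpha=R^{st}_\alpha$. Then $\mathcal M=\mathcal M^{ss}_\alpha$ has no odd rational cohomology, and*
$$\sum_i\dim H^{2i}(\mathcal M,\mathbb Q)\,\mathbb L^i=[\mathcal M]=(\mathbb L-1)\,\sigma_\alpha .$$

*Proof.* We may assume $\mathcal M\ne\emptyset$. We first show that $\alpha$ is indivisible. In both cases (I) and (II), a positive integer multiple of a generic type is generic, since direct powers preserve semistability and $c(h\tau)=h^2c(\tau)$.

Suppose $\alpha=h\beta$ with $\beta=(s',d')$. If $d\ne0$, the generic $\nu$-types of $d$ and $d'$ have the same slopes, so $U_d\neq\emptyset$ implies $U_{d'}\neq\emptyset$. This is also clear if $d=0$. Thus $E_\beta\neq\emptyset$. The generic type of $\beta$, multiplied by $h$, is $(\alpha)$. So there is a semistable module $X$ of dimension vector $\beta$. Then $X^h$ is semistable, hence stable, and $h=1$.

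Consequently some product of powers of determinants splits the inclusion of the scalars, and $G_\alpha\cong\mathbb G_m\times PG_\alpha$. Principal $G_\alpha$-bundles are Zariski-locally trivial, so principal bundles under the direct factor $PG_\alpha$ are too. Hence
$$[\mathcal M]=[R^{ss}_\alpha]/[PG_\alpha]=(\mathbb L-1)\sigma_\alpha=p(\mathbb L)\quad\text{for some }p\in\Lambda .$$

By the Main Theorem and Corollary 1, $\mathcal M$ is smooth and projective. The virtual Poincaré polynomial is a ring homomorphism $\mathcal K\to\mathbb Q(z)$. It sends $\mathbb L$ to $z^2$, and the class of a smooth projective variety to its Poincaré polynomial. Therefore $p(z^2)=\sum_i\dim H^i(\mathcal M,\mathbb Q)z^i$, which proves both claims. ∎
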